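\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Succinct Universal Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We exhibit a single distributive lattice with $2^{n/2+o(n)}$ elements
that contains every partially ordered set on $n$ elements.  The
exponent is optimal, even among lattices that are not distributive.
The lattice is a power of a small explicit lattice, and an embedding
into it can be found in polynomial time.  The same construction,
together with a matching lower bound, shows that the smallest family of
subsets of $\{1,\dots,n\}$ containing every $n$-element poset has
$2^{n/2+o(n)}$ members.  This determines the exponent in a problem of
Bastide, Groenland and Nenadov, whose upper bound was
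$2^{2n/3+o(n)}$.  Our lower bound applies to every universal poset of
subexponential dimension.  Thus, when precedence must be tested one
coordinate at a time, $n/2+o(n)$ bits per element are necessary and
sufficient.
\end{abstract}

\section{Introduction}

A common way to represent a partially ordered set, or \emph{poset}, is
to embed it into a fixed ordered structure, the \emph{host}.  Each
element is then replaced by the name of its image, and all comparisons
take place in the host.  Type hierarchies, for example, are often
compiled into bit vectors ordered by inclusion~\cite{ABLN89}.  It is
particularly convenient if the host is a lattice, since names can then
be combined by meets and joins as well as compared.

The subsets of an $n$-element set form a lattice that can host every
$n$-element poset, with names of $n$ bits.  How much shorter can the
names be?  There are $2^{n^2/4+O(n)}$ posets on $n$
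elements~\cite{KR75}, so every host needs names of $n/4-o(n)$ bits.  A
lattice needs $\lfloor n/2\rfloor$ bits, because a single poset can
force that many independent joins.  We call a universal lattice
\emph{succinct} if its names meet this bound up to lower order terms.

In this paper we construct a succinct universal lattice, and show that
$n/2$ is also the right answer for hosts made of bit vectors.
Section~\ref{sec:def} fixes notation, Section~\ref{sec:prev} reviews
what was known, and Section~\ref{sec:results} states the theorems.
The proofs are in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Definitions\label{sec:def}}

Let $P=(S,\preceq)$ be a finite poset.  If $x\preceq y$ and $x\ne y$,
we write $x\prec y$ and call $x$ a \emph{predecessor} of $y$.  Let
$\up x=\{y:x\preceq y\}$ and $\dn x=\{y:y\preceq x\}$.  A
\emph{filter} is a set that contains $\up x$ whenever it contains $x$.
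An \emph{ideal} is defined in the same way with $\dn x$.  The ideals of
a poset $Q$, ordered by inclusion, form a distributive lattice $J(Q)$.
We write $[n]=\{1,\dots,n\}$ and $\lg n=\lceil\log_2 n\rceil$.

An \emph{embedding} of $P$ into a poset $U$ is a map $\varphi$ such
that $x\preceq y$ if and only if $\varphi(x)\preceq\varphi(y)$.  If
there is one, we say that $U$ \emph{contains} $P$.  We call $U$
\emph{$n$-universal} if it contains every $n$-element poset.  The
\emph{dimension} of $U$ is the least number of linear orders whose
intersection is the order of $U$~\cite{DM41}.  Families of sets are
always ordered by inclusion.

A \emph{biclique} in $P$ is a pair of sets $(X,Y)$, its \emph{sides},
such that $x\prec y$ for all $x\in X$ and $y\in Y$.  A \emph{block} of
type $(i,j)$ is a poset with $i$ bottom elements and $j$ top elements,
in which every bottom element precedes every top element, and no other
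distinct elements are comparable.  Sides of bicliques and blocks may be
empty.

An ideal of a block either has no top element or has all the bottom
elements, so a block of type $(i,j)$ has $2^i+2^j-1$ ideals.  The
\emph{double cube} $D_t$ is the lattice of ideals of the block of type
$(t,t)$.  It consists of two $t$-dimensional Boolean lattices, with the
top of one identified with the bottom of the other.  Its power $D_t^m$
is ordered coordinatewise, and is a distributive lattice with
$(2^{t+1}-1)^m$ elements.

\section{Previous work\label{sec:prev}}

Munro and Nicholson~\cite{MN12} stored an arbitrary poset in
$n^2/4+o(n^2)$ bits with constant time precedence queries.  Their main
observation is that transitivity halves the cost of recording how an
element is related to a balanced biclique.  Dul\k{e}ba, Gawrychowski
and Janczewski~\cite{DGJ20} then gave labels of $n/3+o(n)$ bits, any two
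of which determine the relation between their elements.  Bonamy,
Esperet, Groenland and Scott~\cite{BEGS21} reduced this to the optimal
$n/4+o(n)$ bits.  In these schemes the decoded relation need not be
transitive on the set of all possible labels, so they do not provide a
host.

The study of hosts goes back to dimension theory.
Hiraguchi~\cite{H51} proved that a poset with $n\ge4$ elements embeds
into a product of $\lfloor n/2\rfloor$ chains.  Trotter~\cite{T76}
showed that, for $n\ge5$, a product of $\lceil n/2\rceil$ chains with
three elements each is enough.  This is an $n$-universal distributive
lattice with about $2^{0.793n}$ elements.  Since $D_1$ is the
three-element chain, it is the lattice $D_1^{\lceil n/2\rceil}$.

Hamkins~\cite{H10} asked for the size of the smallest $n$-universal
poset.  Bastide, Groenland and Nenadov~\cite{BGN25} constructed an
$n$-universal family of $2^{2n/3+O(\sqrt n)}$ subsets of $[n]$.  Their
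family is a union of products of chains, and stacking these products
gives a distributive lattice with the same size bound.  They asked for
the minimum size of an $n$-universal family of subsets of
$[n]$~\cite[Section~4]{BGN25}, for which their lower bound was
$2^{n/4-o(n)}$.

Recently, Balogh, Garcia and Sales~\cite{BGS26} used the regularity
lemma to obtain an $n$-universal poset with $2^{n/2+o(n)}$ elements.
Their host is defined by a rule for comparing labels.  It is not
claimed to be a lattice, or a family of subsets of $[n]$.  For these two
kinds of host, $2/3$ is the best previous exponent that we know of.

\section{Our Results\label{sec:results}}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $t=\lfloor(\lg n)^{1/7}\rfloor$.  There is an
$m=n/(2t)+O(n/t^2)$ such that every $n$-element poset embeds into
$D_t^m$, and an embedding can be computed in deterministic polynomial
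time.  This distributive lattice has at most
$2^{n/2+O(n/\lg^{1/7}n)}$ elements.  Every $n$-universal lattice has
at least $2^{\lfloor n/2\rfloor}$ elements.
\end{theorem}

The lower bound is the classical consequence of the standard example of
Dushnik and Miller~\cite{DM41}.  The upper bound is new.  It reaches the
exponent of~\cite{BGS26} with a distributive lattice, an explicit error
term, and no use of the regularity lemma.

A family of sets need not contain the joins of its members, so the
standard example gives no such lower bound for families.  Nevertheless,
the answer is the same.

\begin{theorem}\label{thm:sets}
Let $f(n)$ be the minimum size of an $n$-universal family of subsets of
$[n]$.  Then
\[
 n/2-O\bigl(\sqrt{n\lg n}\bigr)\ \le\ \log_2 f(n)\ \le\
 n/2+O\bigl(n/\lg^{1/7}n\bigr).
\]
\end{theorem}

The lower bound in Theorem~\ref{thm:sets} is a special case of a
trade-off between size and dimension.

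\begin{theorem}\label{thm:dim}
If $n\ge2$ and $U$ is an $n$-universal poset of dimension at most $d$,
then
\[
 \log_2|U|\ \ge\ n/2-\sqrt{n\log_2\bigl(d(n+1)\bigr)}-1 .
\]
\end{theorem}

The exponent $1/2$ is therefore optimal for sets over any ground set of
size $2^{o(n)}$, and for vectors with $2^{o(n)}$ real coordinates
ordered by dominance.  We do \emph{not} determine the exponent in
Hamkins' problem, where the host is unrestricted.  For that problem,
Theorem~\ref{thm:dim} shows that a host with at most
$2^{(1/2-\varepsilon)n}$ elements must have dimension at least
$2^{\varepsilon^2n-O(\lg n)}$.

\paragraph{Large lattices and directed graphs:}
The host of Theorem~\ref{thm:main} also contains many posets of
exponential size.  An element of a finite lattice is
\emph{join-irreducible} if it is not the join of the elements strictly
below it, and \emph{meet-irreducible} in the dual case.  Call it
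\emph{irreducible} if it is either.

\begin{corollary}\label{cor:lattices}
The lattice $D_t^m$ of Theorem~\ref{thm:main} contains, as a poset,
every finite lattice with at most $n$ irreducible elements.
\end{corollary}

\noindent
The proof is in Appendix~\ref{app:lattices}.  One of these lattices is
the Boolean lattice with $2^{\lfloor n/2\rfloor}$ elements, so holding
all of them costs only a subexponential factor more than holding that
one.  Theorem~\ref{thm:main} also extends to directed graphs, by
contracting their strongly connected components.  The vertices of any
$n$-vertex directed graph can thus be mapped into $D_t^m$ so that $u$
reaches $v$ exactly when the image of $u$ precedes or equals that of
$v$.

\paragraph{Overview of the construction:}
The embedding $x\mapsto\dn x$ spends one bit on each element of $P$.
There are two ways to spend less.  First, an ideal meets a biclique with
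sides of size $t$ in fewer than $2^{t+1}$ ways, so such a biclique costs
about half a bit per element.  This is the observation of Munro and
Nicholson~\cite{MN12}.  Second, a set $I$ with few internal relations
can be left out almost for free.  The price is that an element lying
above many elements of $I$ must be represented by a different kind of
bit, which does not combine with the ordinary ones.

The difficulty is to use both savings at once.  We split $P$ into three
parts $I$, $C$ and $M$.  The part $M$ is tiled by bicliques, $I$ is left
out, and each element of $C$ costs a full bit.  We need $C$ to contain
nearly all elements that lie above many elements of $I$, and we need the
saving on $I$ to pay for $C$.  This resembles the decomposition of a
graph given by an optimal fractional vertex cover~\cite{NT75}.  Here,
however, the matching edges must come in large bicliques.  We obtain the
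decomposition by a local search that lets bicliques overlap while it
balances the number of times that each element is used.  The overlaps
are removed only at the end.

\section{Succinct Universal Lattice\label{sec:upper}}

Fix a poset $P=(S,\preceq)$ with $|S|=n$.  We may assume that $n$
exceeds a suitable absolute constant.  We use the parameters
\begin{align*}
 \lambda&=\lg n, & t&=\lfloor\lambda^{1/7}\rfloor, & q&=t^6, & s&=2t^2,\\
 \Delta&=\lceil n/\lambda^2\rceil, & g&=2q\lambda^2, &
 r&=\lceil 6(\Delta+2)\ln n\rceil.
\end{align*}
Note that $g+r=O(n/\lambda)=O(n/t^7)$.

\subsection{Preliminary Tools}

A filter $F$ \emph{separates} the ordered pair $(x,y)$ if $x\in F$ and
$y\notin F$.  A list of filters is \emph{separating} if every pair with
$x\npreceq y$ is separated by one of them.  For example, the $n$ filters
$\up x$ form a separating list.

\begin{lemma}\label{lem:filters}
Let $(F_i)_{i\in Q}$ be a separating list indexed by a poset $Q$, and
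suppose that $F_j\subseteq F_i$ whenever $i\prec j$ in $Q$.  Then
$\varphi(x)=\{i:x\in F_i\}$ embeds $P$ into $J(Q)$.
\end{lemma}

\begin{proof}
The containments make each $\varphi(x)$ an ideal of $Q$.  If
$x\preceq y$, then $\varphi(x)\subseteq\varphi(y)$, because each $F_i$ is
a filter.  Otherwise, the index of a filter separating $(x,y)$ lies in
$\varphi(x)\setminus\varphi(y)$. \qed
\end{proof}

The next lemma is a form of the theorem of K\H{o}v\'ari, S\'os and
Tur\'an~\cite{KST54}.  Its algorithmic proof follows the idea of Mubayi
and Tur\'an~\cite{MT10}.

\begin{lemma}\label{lem:biclique}
Let $A,B\subseteq S$, where $|B|=g$ and every element of $B$ has more
than $\Delta$ predecessors in $A$.  In polynomial time we can find a
biclique $(X,Y)$ with $X\subseteq A$, $Y\subseteq B$ and $|X|=|Y|=q$.
\end{lemma}

\begin{proof}
There are more than $g\Delta$ pairs $x\prec y$ with $x\in A$ and
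$y\in B$.  The elements of $A$ that lie strictly below fewer than $q$
elements of $B$ account for at most $qn\le g\Delta/2$ of these pairs.
Hence more than $\Delta/2$ elements of $A$ lie strictly below at least
$q$ elements of $B$.  Let each of them choose $q$ such elements.  Since
$q\le\lambda^{6/7}$, the number of possible choices is
\[
 \binom gq\le(2e\lambda^2)^q=n^{o(1)}.
\]
For large $n$, some set $Y$ is therefore chosen at least $q$ times.  We
find it by sorting the choices, and let $X$ consist of $q$ elements that
chose it. \qed
\end{proof}

Our last tool shows how to leave out a set $I$.  It combines two known
ideas.  Bastide, Groenland and Nenadov~\cite{BGN25} leave out an
antichain by using filters of opposite kinds on its two sides.  F\"uredi
and Kahn~\cite{FK86} use random choices to bound the dimension of posets
of small degree.

\begin{lemma}\label{lem:omit}
Let $I\subseteq S$, and let $T$ be the set of elements having more than
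$\Delta$ predecessors in $I$.  In polynomial time we can find $r$
filters that form a separating list together with the filters
\[
 \up x\quad(x\notin I\cup T),\qquad
 S\setminus\dn y\quad(y\in T),\qquad\text{and}\qquad T.
\]
\end{lemma}

\begin{proof}
The set $T$ is a filter by transitivity.  Let $x\npreceq y$.  If
$y\in T$, then $S\setminus\dn y$ separates $(x,y)$.  If $y\notin T$ and
$x\in T$, then $T$ does, and if $x\notin I\cup T$, then $\up x$ does.
It remains to separate the pairs with $x\in I$ and $y\notin T$.

Choose $R\subseteq I$ by including each element independently with
probability $p=1/(\Delta+2)$.  For a remaining pair, $I\cap\dn y$ has at
most $\Delta+1$ elements and does not contain $x$.  Thus the event
\[
 x\in R\quad\text{and}\quad R\cap\dn y=\emptyset
\]
has probability at least $p(1-p)^{\Delta+1}\ge p/e$.  When it occurs, the
filter $\bigcup_{z\in R}\up z$ separates $(x,y)$.  The conditional
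probabilities of these events are explicit products.  So the method of
conditional expectations finds, in polynomial time, a filter separating
at least a $p/e$ fraction of the pairs not yet separated.  After $r$
rounds the number of such pairs is at most $n^2e^{-rp/e}\le n^{2-6/e}<1$.
\qed
\end{proof}

\subsection{Balancing a Poset}

A \emph{bundle} is a set of pairs $(x_1,y_1),\dots,(x_k,y_k)$, with all
$2k$ elements distinct, such that $x_i\prec y_j$ for all $i$ and $j$.  In
other words, it is a balanced biclique with a matching between its
sides.  Deleting a pair from a bundle leaves a bundle.

We maintain a list of bundles.  Different bundles may share elements,
and even pairs; pairs are always counted with multiplicity.  The
\emph{load} $\ell(v)$ of an element $v$ is the number of pairs that
contain it.  A \emph{threshold} is one of the $t$ integers $a$ with
$t^2-t\le a\le t^2-1$.  For a threshold $a$, define
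\[
 I_a=\{v:\ell(v)\le a\},\qquad
 C_a=\{v:\ell(v)\ge s-a\},\qquad
 M_a=S\setminus(I_a\cup C_a).
\]
These sets partition $S$, since $a+1\le t^2<s-a$.  Let $T_a$ be the set
of elements having more than $\Delta$ predecessors in $I_a$.  All four
sets change as the loads change.

\begin{algorithm}
\renewcommand{\thealgorithm}{}
\caption{$\textsc{Balance}(P)$: the list of bundles is initially empty.}
\begin{algorithmic}[1]
\LOOP
 \IF{some pair $(x,y)$ in a bundle has $\ell(x)+\ell(y)\ge s+2$}
  \STATE Delete that pair from its bundle
 \ELSIF{$|T_a\setminus C_a|\ge g$ for some threshold $a$}
  \STATE Apply Lemma~\ref{lem:biclique} to $I_a$ and $g$ elements of
   $T_a\setminus C_a$
  \STATE Match the sides of the biclique arbitrarily, and add it as a
   new bundle
 \ELSE
  \STATE \textsc{Exit}
 \ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:balance}
$\textsc{Balance}(P)$ stops in polynomial time, after creating at most
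$2n/t^2$ bundles.  When it stops, every pair satisfies
$\ell(x)+\ell(y)\le s+1$, and the number $E$ of pairs is at most
$n(s+1)/4$.
\end{lemma}

\begin{proof}
At any moment let $E$ be the current number of pairs, and put
\[
 \Phi=sE-\sum_{v}\binom{\ell(v)}2
     =\sum_v\frac{\ell(v)\,(s+1-\ell(v))}2 .
\]
Initially $\Phi=0$, and always $\Phi\le n(s+1)^2/8$.  In what follows,
loads are measured just before a step.

Deleting a pair $(x,y)$ changes $\Phi$ by $\ell(x)+\ell(y)-2-s\ge0$.  A
new bundle has $q$ disjoint pairs $(x_i,y_i)$, with $\ell(x_i)\le a$ and
$\ell(y_i)\le s-a-1$.  Adding it changes $\Phi$ by
\[
 \sum_{i=1}^q\bigl(s-\ell(x_i)-\ell(y_i)\bigr)\ge q .
\]
Hence at most $n(s+1)^2/(8q)\le 2n/t^2$ bundles are created.  Each has
at most $q$ pairs to delete, so the number of steps is polynomial.

When the algorithm stops, no deletion is possible, so each pair has
$\ell(x)+\ell(y)\le s+1$.  Summing over the pairs gives
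\[
 n\ \ge\ |\{v:\ell(v)>0\}|
  \ =\ \sum_{(x,y)}\Bigl(\frac1{\ell(x)}+\frac1{\ell(y)}\Bigr)
  \ \ge\ \sum_{(x,y)}\frac4{\ell(x)+\ell(y)}\ \ge\ \frac{4E}{s+1},
\]
which is the last claim. \qed
\end{proof}

We now choose a threshold and remove the overlaps between bundles.

\begin{lemma}[Key Lemma]\label{lem:key}
In polynomial time we can partition $S$ into sets $I$, $C$ and $M$, and
partition $M$ into $k$ bicliques with sides of size at most $t$, so
that:
\begin{enumerate}
\item[(i)] $|C|+tk\le n/2+O(n/t)$; and
\item[(ii)] fewer than $g$ elements outside $C$ have more than $\Delta$
 predecessors in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run $\textsc{Balance}(P)$, and use the final loads.  For every threshold
$a$, the sets $I_a$, $C_a$ and $M_a$ satisfy (ii), since the algorithm
stopped.

\emph{Choosing the threshold.}
Call a pair \emph{$a$-crossing} if it has one element in $C_a$ and the
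other in $M_a$.  Their loads are at least $s-a$ and at least $a+1$, and
sum to at most $s+1$.  So the smaller load is exactly $a+1$, and a pair
is $a$-crossing for at most one threshold.  Choose a threshold $a$ with
at most $E/t$ crossing pairs, and let $I=I_a$, $C=C_a$ and $M=M_a$.

Let $E_C$ and $E_M$ be the numbers of pairs that meet $C$ and $M$,
respectively.  Only crossing pairs are counted in both, so
\begin{equation}\label{eq:pairs}
 E_C+E_M\le(1+1/t)E .
\end{equation}
No pair lies inside $C$, because $2(s-a)\ge s+2$.  Every element of $C$
has load at least $s-a\ge a+1$, and therefore
\begin{equation}\label{eq:C}
 |C|\le E_C/(a+1).
\end{equation}

\emph{Removing overlaps.}
For a bundle $B$, let $e_B$ be the number of its pairs that meet $M$.
Give each of the two sides of $B$ the capacity
$c_B=\lceil e_B/(a+1)\rceil$.  We claim that every element of $M$ can be
assigned to a side containing it, without exceeding any capacity.

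Each element of $M$ belongs to at least $a+1$ sides, while each side of
$B$ contains at most $e_B\le(a+1)c_B$ elements of $M$.  Counting
incidences, the sides that meet a set $W\subseteq M$ have total capacity
at least $|W|$.  The claim follows from Hall's theorem, and a bipartite
matching algorithm finds the assignment.

The elements assigned to the two sides of $B$ form a biclique with sides
of size at most $c_B$.  Cut it into at most
$\lceil c_B/t\rceil\le e_B/((a+1)t)+1$ bicliques with sides of size at
most $t$.  Doing this for every bundle partitions $M$ into $k$
bicliques.  By the bound on the number of bundles in
Lemma~\ref{lem:balance},
\begin{equation}\label{eq:k}
 tk\le E_M/(a+1)+2n/t .
\end{equation}

\emph{The total.}
Combine (\ref{eq:pairs}), (\ref{eq:C}) and (\ref{eq:k}) with
$E\le n(s+1)/4$ and $a+1\ge t^2-t+1$.  We obtain
\[
 |C|+tk\ \le\ \Bigl(1+\frac1t\Bigr)\frac{n(2t^2+1)}{4(t^2-t+1)}
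   +\frac{2n}t\ =\ \frac n2+O\Bigl(\frac nt\Bigr),
\]
which is (i). \qed
\end{proof}

\subsection{Embedding a Balanced Poset}

The following lemma yields the upper bounds in both
Theorems~\ref{thm:main} and~\ref{thm:sets}.

\begin{lemma}\label{lem:embed}
There is an integer $m=n/(2t)+O(n/t^2)$, depending only on $n$, with the
following property.  In polynomial time we can find a poset $Q$ and an
embedding of $P$ into $J(Q)$, where $Q$ has at most $n$ elements and is a
disjoint union of at most $m$ blocks with sides of size at most $t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key}, and let $T$ be the set of elements with more
than $\Delta$ predecessors in $I$.  By (ii), $|C\cup T|<|C|+g$.  We
choose a separating list of at most $n$ filters that includes $\up x$
for every $x\in M\setminus T$.  Call its other members \emph{loose}.

If $|I\setminus T|\le r$, take all $n$ filters $\up x$.  The loose ones
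correspond to the elements of $C\cup T\cup I$, so there are at most
$|C|+g+r$ of them.

If $|I\setminus T|>r$, take the list of Lemma~\ref{lem:omit}.  Its length
is $n-|I\setminus T|+1+r\le n$.  It has one loose filter for each element
of $C\cup T$, and $r+1$ further loose filters.  Again there are at most
$|C|+g+r$ loose filters.

We now order the indices of the list.  For each of the $k$ bicliques
$(X,Y)$ in $M$, form a block whose bottom elements index the filters
$\up x$ for $x\in X\setminus T$, and whose top elements index the filters
$\up y$ for $y\in Y\setminus T$.  Since $x\prec y$ implies
$\up y\subseteq\up x$, this respects the condition of
Lemma~\ref{lem:filters}.  Divide the indices of the loose filters into
groups of size $t$, except possibly the last, and make each group a block
with no top elements.  Let $Q$ be the disjoint union of all these blocks.
By Lemma~\ref{lem:filters}, $P$ embeds into $J(Q)$.  By (i), the number
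of blocks is at most
\[
 k+\frac{|C|+g+r}t+1\ \le\ \frac n{2t}+O\Bigl(\frac n{t^2}\Bigr),
\]
with an absolute implied constant. \qed
\end{proof}

\begin{proof}[of the upper bound in Theorem~\ref{thm:main}]
The lattice $J(Q)$ is the product of the lattices of ideals of its
blocks.  Each factor embeds into $D_t$, as follows.  Pad the block to
type $(t,t)$.  Leave an ideal unchanged if it has no top element, and
otherwise add to it all the new bottom elements.  This map is monotone,
and is undone by discarding the new elements, so it is an embedding.
Thus $P$ embeds into $D_t^m$, and
$\log_2|D_t^m|\le(t+1)m=n/2+O(n/t)$. \qed
\end{proof}

\begin{proof}[of the upper bound in Theorem~\ref{thm:sets}]
Up to isomorphism, a poset $Q$ as in Lemma~\ref{lem:embed} is determined
by its number of blocks of each type.  There are at most
$(m+1)^{(t+1)^2}$ possibilities.  Place one copy of each on a subset of
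$[n]$, and take all ideals of all these copies.  The resulting family is
$n$-universal, and has at most
\[
 (m+1)^{(t+1)^2}\,2^{(t+1)m}=2^{n/2+O(n/t)}
\]
members. \qed
\end{proof}

\section{Lower Bounds\label{sec:lower}}

The \emph{standard example} $S_h$ has elements $a_1,\dots,a_h$ and
$c_1,\dots,c_h$.  Its only strict relations are $a_i\prec c_j$ for
$i\ne j$.

\begin{proof}[of the lower bound in Theorem~\ref{thm:main}]
A finite $n$-universal lattice contains $S_h$ for
$h=\lfloor n/2\rfloor$.  For $A\subseteq[h]$, let $z_A$ be the join of
the images of the $a_i$ with $i\in A$; the empty join is the least
element.  Then $z_A$ lies weakly below the image of $c_j$ exactly when
$j\notin A$.  Hence the $2^h$ elements $z_A$ are distinct. \qed
\end{proof}

A host that is not a lattice need not contain these joins.  To prove
Theorem~\ref{thm:dim}, we insert a few of them into the poset itself.
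If the host has small dimension, their images must then carry nearly all
the information about which joins were inserted.

\begin{proof}[of Theorem~\ref{thm:dim}]
Put $\Lambda=\log_2(d(n+1))$.  We may assume $\sqrt{n\Lambda}<n/2$, as
otherwise the claim is trivial.  Let $k=\lceil\sqrt{n\Lambda}\,\rceil\le n$
and $h=\lfloor(n-k)/2\rfloor$.

For each matrix $\sigma\in\{0,1\}^{k\times h}$, define a poset
$P_\sigma$ by adding elements $b_1,\dots,b_k$ to $S_h$, with
\[
 a_i\prec b_u\ \text{ if }\sigma_{ui}=1,\qquad
 b_u\prec c_i\ \text{ if }\sigma_{ui}=0 .
\]
This relation is transitive: $a_i\prec b_u\prec c_j$ forces $i\ne j$.
Since $P_\sigma$ has at most $n$ elements, it embeds into $U$.  Fix an
embedding, and identify each element with its image.

Fix linear orders $L_1,\dots,L_d$ whose intersection is the order of $U$.
As $a_i\npreceq c_i$, some order $L_{j_i}$ places $c_i$ before $a_i$.  In
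that order, every $b_u$ with $\sigma_{ui}=0$ comes before $c_i$, and
every $b_u$ with $\sigma_{ui}=1$ comes after $a_i$.  So if column $i$ of
$\sigma$ has $z_i$ zeros, they belong to the first $z_i$ of the elements
$b_1,\dots,b_k$ in $L_{j_i}$.

The matrix $\sigma$ is therefore determined by the sequence
$(b_1,\dots,b_k)\in U^k$ and the $h$ pairs $(j_i,z_i)$.  Consequently
$2^{hk}\le|U|^k\,(d(k+1))^h$, and
\[
 \log_2|U|\ \ge\ h-\frac{h\Lambda}k
 \ \ge\ \frac{n-k-1}2-\frac{n\Lambda}{2k}
 \ \ge\ \frac n2-\sqrt{n\Lambda}-1 ,
\]
as required. \qed
\end{proof}

A family of subsets of $[N]$ has dimension at most $N$.  Indeed, for each
$i\in[N]$, list the sets avoiding $i$ before those containing $i$, and
order each group by a fixed linear extension of inclusion.  The
intersection of these $N$ orders is inclusion.  Taking $d=n$ in
Theorem~\ref{thm:dim} completes the proof of Theorem~\ref{thm:sets}.

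\section{Concluding remarks}

We have shown that the smallest $n$-universal host has $2^{n/2+o(n)}$
elements in each of four classes: lattices, distributive lattices,
families of subsets of $[n]$, and posets of dimension at most $d(n)$, for
any $d(n)$ with $n\le d(n)\le2^{o(n)}$.

The names provided by Theorem~\ref{thm:main} are easy to work with.  An
element of $D_t$ is written with $t+1$ bits, one to select a cube and $t$
to select a vertex of it.  On a word RAM, a table of $o(n)$ words can
process $\Theta(\lg n)$ bits of two names at a time.  Comparisons, meets
and joins in $D_t^m$ then take $O(n/\lg n)$ time.  These are the meets and
joins of the host, which need not agree with any that exist in $P$.

Two questions remain.  The first is the true order of the error term: we
made no attempt to optimize the exponent $1/7$, and we do not know
whether $2^{n/2+O(n^{1-\varepsilon})}$ elements suffice for a distributive
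lattice.  The second is whether an unrestricted host can meet the counting
bound $2^{n/4+o(n)}$.  By our lower bounds, such a host cannot be a
lattice, and must have exponential dimension.

\appendix

\section{Proof of Corollary~\ref{cor:lattices}\label{app:lattices}}

The argument is the usual one for the Dedekind--MacNeille completion.
Let $L$ be a finite lattice, and let $P$ be the subposet of its
irreducible elements, where $|P|\le n$.  By Theorem~\ref{thm:main} there
is an embedding $\varphi$ of $P$ into $D_t^m$.  For $z\in L$, define
\[
 \psi(z)=\bigvee\{\varphi(x):x\in P,\ x\preceq z\}.
\]
This map is monotone.  Suppose that $z\npreceq z'$.  Since $z$ is a join
of join-irreducible elements, one of them, $x$, satisfies $x\preceq z$
and $x\npreceq z'$.  Since $z'$ is a meet of meet-irreducible elements,
one of them, $y$, satisfies $z'\preceq y$ and $x\npreceq y$.  Now
$\varphi(x)\preceq\psi(z)$ and $\psi(z')\preceq\varphi(y)$, whereas
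$\varphi(x)\npreceq\varphi(y)$.  Hence $\psi(z)\npreceq\psi(z')$, and
$\psi$ is an embedding. \qed

\end{document}
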